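\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}

\begin{document}

\title{A short proof of the coalescent tree expansions
for Feynman-Kac particle models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two forest expansions of Del Moral,
Patras and Rubenthaler for Feynman-Kac particle distributions. When one draws
from an independent sample, only the partition induced by the drawn labels
matters. This remark gives the expansion of the unnormalized measures. It also
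shows that its coefficients depend polynomially on the number of factors carrying
the normalizing constant. The expansion of the law of a particle block then
follows from the binomial formula, with a closed expression at every order.
\\
{\em Mathematics Subject Classification:} Primary: 60K35, 65C35;
Secondary: 47D08, 60C05.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Introduction}

Genetic type particle systems are a standard way of computing Feynman-Kac
measures in filtering, rare event simulation and quantum chemistry; the
monograph~\cite{fk} describes the theory and these applications. For a finite
population size $N$ the particles are biased and correlated, and one would like
to know both effects to every order in $1/N$.

This question was answered by the two main theorems of Del Moral, Patras and
Rubenthaler~\cite[Theorems 1.2 and 1.3]{dpr}. The first writes the tensor moments
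of the unnormalized particle measures as polynomials in $1/N$, with coefficients
indexed by forests. It is proved by comparing tensor powers of empirical measures
with their analogues without repetition, through a count of the fibres of a
composition map. The second expands the law of a block of particles, and its
proof is much longer. The normalizing constant is telescoped in time, and the
first theorem is extended to path space by means of colored forests. A Wick
formula for these forests gives moment estimates, which in turn control the
remainder of a Taylor formula for a negative power.

Our purpose is to derive both theorems from one sampling lemma, which leaves us
free to choose the random map describing the coalescences. A first choice gives
the first theorem. Here we keep the induction on time and the Stirling expansion
of~\cite{dpr}, and the saving is that the products without repetition and the
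fibre count disappear. The larger saving concerns the second theorem. Choosing a
map with independent coordinates, we see that the coefficient of $N^{-k}$ in the
$j$-th moment of the rescaled normalizing constant $Z$ is a polynomial in $j$ of
degree at most $2k$. It then suffices to expand $(1-Z^q)^{2K}$ by the binomial
formula, which gives the coefficients and the remainder bound together. This uses
no path space, Wick formula, Taylor formula or martingale inequality, and no lower
bound on the potentials.

Let us mention some related work. Sharp first order estimates are obtained
in~\cite{ddp,cdj}, and the second moment is treated in~\cite{cdg}
and~\cite[Proposition 2.11]{chr}. Del Moral, Kohn and Patras~\cite{dkp} obtain
expansions to all orders for models with a frozen trajectory, reaching the
normalized measures by expanding a quotient. To our knowledge, the use of higher
tensor powers at the terminal time should be credited to that article, which also
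discusses potentials that are not bounded below. Our second random map is a
discrete time form of the lookdown construction of Donnelly and Kurtz~\cite{dk}.
A related operator, which inserts one coordinate at a time, appears in the
continuous time study~\cite{ustat}. The remark that a line without interaction can
be integrated out underlies the Wick formula of~\cite{dpr}. Finally, continuing a
formula beyond positive integer moments is the idea of the replica
method~\cite{ea}.

The remainder of this section sets up the models and states the results.
Section~\ref{sec2} proves the first theorem and section~\ref{sec3} the second.
Section~\ref{sec4}, on which these proofs do not depend, recovers the path-space
form of the coefficients given in~\cite[Theorem 4.12]{dpr} and lists a few
complements.

\subsection{Feynman-Kac measures and particle blocks}

Let $(E_t)_{t\geq0}$ be measurable spaces, $\eta_0$ a probability measure on
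$E_0$, and $M_t$ Markov transitions from $E_{t-1}$ into $E_t$. We write
$\Ba_b(E)$ for the bounded measurable functions on $E$, with the uniform norm, and
$\|\mu\|_{\rm tv}=\sup_{\|F\|\leq1}|\mu(F)|$. The potentials $G_t\in\Ba_b(E_t)$
are strictly positive. The Feynman-Kac measures are
$$
\gamma_n=\eta_0Q_1\cdots Q_n,\qquad \eta_n=\gamma_n/\gamma_n(1),
\qquad\mbox{with}\quad Q_t(x,dy)=G_{t-1}(x)M_t(x,dy).
$$
The particle model $\xi_t=(\xi_t^i)_{1\leq i\leq N}$ starts from $N$ independent
variables with law $\eta_0$. We set
$$
\eta_t^N=\frac1N\sum_{i=1}^N\delta_{\xi_t^i},\qquad
\gamma_t^N=\eta_t^N\prod_{0\leq p<t}\eta_p^N(G_p),\qquad
\Ga_t=\sigma(\xi_0,\ldots,\xi_t).
$$
Given $\Ga_{t-1}$, the particles $\xi_t^i$ are independent, with common law
\begin{equation}\label{model}
\frac{\eta_{t-1}^NQ_t}{\eta_{t-1}^N(G_{t-1})}
=\frac{\gamma_{t-1}^NQ_t}{\gamma_t^N(1)}.
\end{equation}
The mass $\gamma_t^N(1)=\gamma_{t-1}^N(G_{t-1})$ is $\Ga_{t-1}$-measurable. The two
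measures to be expanded are
$$
\QQ^N_{n,q}=\EE\big[(\gamma_n^N)^{\otimes q}\big]
\qquad\mbox{and, for $q\leq N$,}\qquad
\PP^N_{n,q}=\mbox{Law}(\xi_n^1,\ldots,\xi_n^q).
$$

We use the derivatives of~\cite{dpr}. For a sequence of signed measures
$\Theta^N$, put $\partial^0\Theta^N=\Theta^N$. If $\partial^k\Theta^N$ is bounded
in total variation and converges on every bounded measurable function to a measure
$\partial^k\Theta$, put
$\partial^{k+1}\Theta^N=N(\partial^k\Theta^N-\partial^k\Theta)$. The sequence is
differentiable up to any order if this construction never stops. This is the case,
with $\partial^k\Theta=\theta_k$, as soon as some finite signed measures $\theta_k$
satisfy
\begin{equation}\label{crit}
\forall K\geq1\qquad
\Big\|\Theta^N-\sum_{0\leq k<K}N^{-k}\theta_k\Big\|_{\rm tv}=O(N^{-K}).
\end{equation}
Indeed, an induction then gives
$\partial^K\Theta^N=N^K(\Theta^N-\sum_{k<K}N^{-k}\theta_k)=\theta_K+O(1/N)$.

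\subsection{Forest expansion formulas}

Write $[q]=\{1,\ldots,q\}$. The Stirling numbers of the first kind are defined by
$(N)_p:=N(N-1)\cdots(N-p+1)=\sum_l s(p,l)N^l$. For a map $a:[q]\to[q]$, let $|a|$
be the size of its image and let
$D_aF(x^1,\ldots,x^q)=F(x^{a(1)},\ldots,x^{a(q)})$. To a sequence
${\bf a}=(a_0,\ldots,a_n)$ of such maps we attach the measure
$$
\Delta^{\bf a}=\eta_0^{\otimes q}D_{a_0}Q_1^{\otimes q}D_{a_1}\cdots
Q_n^{\otimes q}D_{a_n}.
$$
When $G_t\leq1$, the kernels $Q_t^{\otimes q}D_{a_t}$ are the transitions of a
coalescent Markov chain with absorption. In that case $\Delta^{\bf a}$ is the law
of this chain at time $n$, on the event that no coordinate has been absorbed.

The sequence ${\bf a}$ is a labelled forest on $n+2$ copies of $[q]$, in which
vertex $j$ of level $t+1$ has parent $a_t(j)$ at level $t$. Relabelling the levels
by permutations $\sigma_0,\ldots,\sigma_{n+1}$ replaces $a_t$ by
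$\sigma_ta_t\sigma_{t+1}^{-1}$. A {\em forest} ${\bf f}$ is an orbit of this
action. We write $\#({\bf f})$ for its cardinality, $|{\bf f}|$ for the sequence
$(|a_t|)_{0\leq t\leq n}$, and $\Delta^{\bf f}$ for the average of
$\Delta^{\bf a}$ over ${\bf a}\in{\bf f}$. The {\em coalescence degree} is
$\sum_t(q-|a_t|)$. Since $D_aD_b=D_{a\circ b}$ and permutations commute with tensor
powers, a relabelling changes $\Delta^{\bf a}$ into
$\Delta^{\bf a}D_{\sigma_{n+1}^{-1}}$. Hence $\Delta^{\bf f}(F)=\Delta^{\bf a}(F)$
for symmetric $F$ and any ${\bf a}\in{\bf f}$, in agreement with~\cite{dpr}.

For multi-indices in $\NN^{n+1}$, inequalities hold in every coordinate, and
$\|{\bf r}\|=\sum_tr_t$. The symbols ${\bf p}!$, $({\bf l})_{\bf p}$ and
$s({\bf p},{\bf l})$ denote products over the coordinates. We put
${\bf q}=(q,\ldots,q)$, and we let $\Fa_{n,q}({\bf r})$ be the set of forests with
$|{\bf f}|\geq{\bf q}-{\bf r}$.

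\begin{theo}\label{th1}
Let $n\geq0$ and $q,N\geq1$. We have $\QQ^N_{n,q}=\EE[\Delta^{\bf A}]$, where
${\bf A}=(A_0,\ldots,A_n)$ consists of independent random maps from $[q]$ into
itself with law
\begin{equation}\label{lawA}
\PP(A_t=a)=\frac1{N^q}\,\frac{(N)_{|a|}}{(q)_{|a|}}.
\end{equation}
Moreover,
$$
\QQ^N_{n,q}=\gamma_n^{\otimes q}
+\sum_{1\leq k\leq(q-1)(n+1)}\frac1{N^k}\,\partial^k\QQ_{n,q},
$$
with
\begin{equation}\label{forest}
\partial^k\QQ_{n,q}=\sum_{{\bf r}<{\bf q},\ \|{\bf r}\|=k}\
\sum_{{\bf f}\in\Fa_{n,q}({\bf r})}
\frac{s(|{\bf f}|,{\bf q}-{\bf r})\,\#({\bf f})}{({\bf q})_{|{\bf f}|}}\,
\Delta^{\bf f}.
\end{equation}
\end{theo}

The second statement needs one more definition. An {\em arrow} on $[q]$ is a triple
$(t,i,j)$ with $0\leq t\leq n$ and $1\leq i<j\leq q$. It means that line $j$ copies
line $i$ at time $t$, and we say that it {\em uses} the indices $i$ and $j$. A
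{\em diagram} $e$ is a set of arrows containing at most one arrow for each pair
$(t,j)$. It defines a labelled forest ${\bf a}(e)$, with $a_t(j)=i$ if
$(t,i,j)\in e$, and $a_t(j)=j$ if there is no such arrow. The coalescence degree of
this forest is at most the number $|e|$ of arrows. We set
$$
\nabla^e=\sum_{e'\subset e}(-1)^{|e|-|e'|}\,\Delta^{{\bf a}(e')}.
$$
Finally, $\Da^k_{q,l}$ is the set of diagrams on $[q+l]$ that have $k$ arrows and
use each of the last $l$ indices.

\begin{theo}\label{th2}
For $n\geq0$ and $q\geq1$, the sequence $(\PP^N_{n+1,q})_{N\geq q}$ is
differentiable up to any order. For every $K\geq1$ and $N\geq q$,
\begin{equation}\label{expP}
\PP^N_{n+1,q}=\eta_{n+1}^{\otimes q}
+\sum_{1\leq k<K}\frac1{N^k}\,\partial^k\PP_{n+1,q}
+\frac1{N^K}\,\partial^K\PP^N_{n+1,q},
\end{equation}
with $\sup_N\|\partial^K\PP^N_{n+1,q}\|_{\rm tv}<\infty$. For
$F\in\Ba_b(E^q_{n+1})$, the derivatives are
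\begin{equation}\label{coefP}
\partial^k\PP_{n+1,q}(F)=\sum_{l=0}^{2k}\binom{-q}{l}\,
\frac1{\gamma_{n+1}(1)^{q+l}}\sum_{e\in\Da^k_{q,l}}
\nabla^e\big((Q_{n+1}^{\otimes q}F)\otimes G_n^{\otimes l}\big).
\end{equation}
\end{theo}

Here $\binom xl=(x)_l/l!$ for any real $x$. Formula (\ref{coefP}) is a finite sum
over forests of coalescence degree at most $k$. Their top vertices have two colors:
$q$ of them carry the test function, and the others carry the potential.
In~\cite{dpr}, identity (\ref{expP}) is displayed for $K=\lfloor(N-q)/2\rfloor$.

\section{Expansions of unnormalized particle measures}\label{sec2}

\subsection{A preliminary sampling formula}

Every map defined on $[q]$ induces a partition of $[q]$ into its nonempty fibres.
Let $I$ be a uniform random map from $[q]$ into $[N]$. We call a random map
$A:[q]\to[q]$ {\em admissible} if its partition has the same law as that of $I$.

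\begin{lem}\label{sampling}
If $A_0,\ldots,A_n$ are independent and admissible, then
$\QQ^N_{n,q}=\EE[\Delta^{\bf A}]$.
\end{lem}

\begin{proof}
Let $X^1,X^2,\ldots$ be independent with law $\mu$, and independent of the random
maps. The law of $(X^{a(1)},\ldots,X^{a(q)})$ depends only on the partition induced
by $a$. Therefore
$$
\EE\Big[\Big(\frac1N\sum_{i=1}^N\delta_{X^i}\Big)^{\otimes q}\Big]
=\mbox{Law}\big(X^{I(j)}\big)_{j\leq q}
=\mbox{Law}\big(X^{A_t(j)}\big)_{j\leq q}
=\mu^{\otimes q}\,\EE[D_{A_t}].
$$
Take for $\mu$ the conditional law (\ref{model}) and multiply by
$\gamma_t^N(1)^q$. This gives
\begin{equation}\label{step}
\EE\big[(\gamma_t^N)^{\otimes q}\,\big|\,\Ga_{t-1}\big]
=(\gamma_{t-1}^N)^{\otimes q}\,Q_t^{\otimes q}\,\EE[D_{A_t}].
\end{equation}
Likewise $\EE[(\gamma_0^N)^{\otimes q}]=\eta_0^{\otimes q}\EE[D_{A_0}]$. We conclude
by applying (\ref{step}) for $t=n,\ldots,1$.
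\end{proof}

\subsection{Laurent expansions}\label{laurent}

\begin{proof}[Proof of theorem~\ref{th1}]
A partition of $[q]$ with $p$ blocks is induced by $(N)_p$ maps into $[N]$, and by
$(q)_p$ maps into $[q]$. It thus receives the mass $(N)_p/N^q$ both from the law of
$I$ and from the weights (\ref{lawA}). So these weights define an admissible random
map, and lemma~\ref{sampling} gives
$$
\QQ^N_{n,q}=\EE[\Delta^{\bf A}]
=\sum_{\bf a}\Delta^{\bf a}\prod_{t=0}^n\frac{(N)_{|a_t|}}{N^q\,(q)_{|a_t|}}.
$$
Insert $N^{-q}(N)_p=\sum_{q-p\leq r<q}s(p,q-r)N^{-r}$ and group the sequences
${\bf a}$ into forests. We obtain a polynomial in $1/N$ of degree at most
$(q-1)(n+1)$, with coefficients (\ref{forest}). Its constant term is the average of
$\Delta^{\bf a}$ over sequences of permutations, and each of these measures equals
$\gamma_n^{\otimes q}$.
\end{proof}

\section{Propagation of chaos expansions}\label{sec3}

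Multiplying $G_n$ by a positive constant changes neither the particle model nor the
right hand side of (\ref{coefP}). From now on we assume that
$\gamma_n(G_n)=\gamma_{n+1}(1)=1$, and we put
$$
Z=\gamma_n^N(G_n)=\gamma_{n+1}^N(1).
$$

\subsection{Polynomial dependence on the block size}

In the next lemma we allow blocks of size zero: $E_n^0$ is a point, and on it
$\QQ^N_{n,0}$ and $\nabla^{\emptyset}$ are the unit mass.

\begin{lem}\label{poly}
For all $k,q,m\geq0$ and $H\in\Ba_b(E_n^q)$,
\begin{equation}\label{newton}
\partial^k\QQ_{n,q+m}\big(H\otimes G_n^{\otimes m}\big)
=\sum_{l=0}^{2k}\binom ml\sum_{e\in\Da^k_{q,l}}
\nabla^e\big(H\otimes G_n^{\otimes l}\big).
\end{equation}
In particular, this is a polynomial in $m$ of degree at most $2k$.
\end{lem}

\begin{proof}
For $N\geq q+m$, let $B(1),\ldots,B(q+m)$ be independent, with
\begin{equation}\label{lawB}
\mbox{Law}(B(j))=\delta_j+\frac1N\sum_{1\leq i<j}(\delta_i-\delta_j).
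\end{equation}
The values $B(1),\ldots,B(j-1)$ are smaller than $j$. Given these values, $B(j)$
therefore repeats each of them with probability $1/N$, and is new otherwise. A
uniform map into $[N]$ obeys the same rule, so $B$ is admissible.

Apply lemma~\ref{sampling} to $n+1$ independent copies of $B$. Their joint law is
the product of the measures (\ref{lawB}) over all pairs $(t,j)$. Expanding this
product amounts to choosing a diagram, each arrow $(t,i,j)$ standing for a factor
$(\delta_i-\delta_j)/N$. Comparing the coefficients of $N^{-k}$, we find
\begin{equation}\label{arrows}
\partial^k\QQ_{n,q+m}=\sum_{e\ {\rm on}\ [q+m],\ |e|=k}\nabla^e.
\end{equation}

Suppose that $e$ does not use the index $j$. For every $e'\subset e$, the maps in
${\bf a}(e')$ fix $j$ and send no other index to $j$. The $j$-th coordinate thus
splits off from $\nabla^e$ as a tensor factor $\gamma_n$. If $j>q$, this factor
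contributes $\gamma_n(G_n)=1$. So $\nabla^e(H\otimes G_n^{\otimes m})$ is unchanged
when we delete the unused indices $j>q$ and renumber the remaining ones in
increasing order. The result is a diagram in $\Da^k_{q,l}$, with $l\leq2k$ since an
arrow uses two indices. Each diagram in $\Da^k_{q,l}$ arises $\binom ml$ times, once
for each choice of the $l$ indices that are kept.
\end{proof}

\subsection{Normalized particle measures}

\begin{proof}[Proof of theorem~\ref{th2}]
Fix $K\geq1$. Let $\|F\|\leq1$, and put $W=F(\xi^1_{n+1},\ldots,\xi^q_{n+1})$ and
$H=Q_{n+1}^{\otimes q}F$. By (\ref{model}), we have
$\EE[Z^qW\,|\,\Ga_n]=(\gamma_n^N)^{\otimes q}(H)$. Theorem~\ref{th1} and
lemma~\ref{poly} then give the finite expansions
\begin{align*}
\EE[Z^jW]&=\QQ^N_{n,j}\big(H\otimes G_n^{\otimes(j-q)}\big)
=\sum_kN^{-k}u_k(j)&&(j\geq q),\\
\EE[Z^j]&=\QQ^N_{n,j}\big(G_n^{\otimes j}\big)
=\sum_kN^{-k}v_k(j)&&(j\geq0),
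\end{align*}
where $u_k$ and $v_k$ are polynomials of degree at most $2k$. The number $u_k(0)$
is the right hand side of (\ref{newton}) at $m=-q$, that is, the right hand side of
(\ref{coefP}).

A finite difference of order $2K$ annihilates every polynomial $u$ of smaller
degree:
$$
\sum_{i=1}^{2K}(-1)^i\binom{2K}{i}\,u(iq)=-u(0).
$$
We expand $(1-Z^q)^{2K}$ by the binomial formula, and apply this identity to $u_k$
and $v_k$ for $k<K$. This yields
\begin{align}
\EE\big[(1-Z^q)^{2K}\,W\big]
&=\EE[W]-\sum_{0\leq k<K}N^{-k}u_k(0)+O(N^{-K}),\label{one}\\
\EE\big[(1-Z^q)^{2K}\big]&=O(N^{-K}).\label{two}
\end{align}
The error terms collect the finitely many contributions with $k\geq K$. These are
integrals against the fixed measures $\partial^k\QQ_{n,iq}$, $i\leq2K$, so the
bounds are uniform over $\|F\|\leq1$.

Since $|W|\leq1$ and the exponent $2K$ is even, the left hand side of (\ref{one})
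is bounded in absolute value by that of (\ref{two}). As
$\EE[W]=\PP^N_{n+1,q}(F)$, this proves (\ref{crit}) with the coefficients
(\ref{coefP}). The leading one is
$u_0(0)=\gamma_n^{\otimes q}(H)=\eta_{n+1}^{\otimes q}(F)$.
\end{proof}

\section{Extension to path space, and complements}\label{sec4}

\subsection{Colored forests}

In~\cite{dpr}, the derivatives (\ref{coefP}) are written in terms of the measures
$$
\overline{\QQ}^N_{n,{\bf l}}
=\EE\big[(\gamma_0^N)^{\otimes l_0}\otimes\cdots\otimes
(\gamma_n^N)^{\otimes l_n}\big].
$$
For completeness we recover that form too, using the telescoping sum of~\cite{dpr}.

Let $l_n\geq1$ and $q_t=l_t+\cdots+l_n$. Formula (\ref{step}) turns the last factor
into $(\gamma_{n-1}^N)^{\otimes q_n}$ followed by a deterministic operator. This
tensor power merges with the preceding factor into
$(\gamma_{n-1}^N)^{\otimes q_{n-1}}$, and so on. Hence
$$
\overline{\QQ}^N_{n,{\bf l}}
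=\EE\big[\eta_0^{\otimes q_0}D_{A_0}Q_1^{\otimes q_1}D_{A_1}\cdots
Q_n^{\otimes q_n}D_{A_n}\big].
$$
Here the $A_t$ are independent, with law (\ref{lawA}) for the block size $q_t$, and
the operators with index $t$ act on the last $q_t$ coordinates.

A sequence of maps $a_t:[q_t]\to[q_t]$ defines a colored forest with $q_0$ black
roots. Level $t+1$ consists of $l_t$ white vertices followed by $q_t-l_t$ black
ones, and its $j$-th vertex is attached to the $a_t(j)$-th black vertex of level
$t$. Grouping the sequences by isomorphism class, the computation of
section~\ref{laurent} shows that $\overline{\QQ}^N_{n,{\bf l}}$ is a polynomial in
$1/N$. Its coefficient $\partial^k\overline{\QQ}_{n,{\bf l}}$ is given by
(\ref{forest}), with ${\bf q}=(q_0,\ldots,q_n)$ and with colored forests in place
of forests. Only coalescence degrees at most $k$ occur in it.

Set ${\bf p}+q=(p_0,\ldots,p_{n-1},p_n+q)$, and
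$$
\overline G_t=\frac{\eta_t(G_t)-G_t}{\gamma_t(G_t)},\qquad
\overline F=\frac{F-\eta_{n+1}^{\otimes q}(F)}{\gamma_{n+1}(1)^q}.
$$

\begin{prop}
For $k\geq1$ and $F\in\Ba_b(E_{n+1}^q)$,
$$
\partial^k\PP_{n+1,q}(F)=\sum_{\|{\bf p}\|<2k}
\frac{(q-1+\|{\bf p}\|)!}{(q-1)!\ {\bf p}!}\
\partial^k\overline{\QQ}_{n,{\bf p}+q}
\big(\overline G_0^{\otimes p_0}\otimes\cdots\otimes\overline G_n^{\otimes p_n}
\otimes Q_{n+1}^{\otimes q}\overline F\big).
$$
\end{prop}

\begin{proof}
Neither side changes when $G_n$ is rescaled or a constant is added to $F$. We may
thus assume that $\gamma_{n+1}(1)=1$ and $F=\overline F$. Keep the notation $Z,W,H$,
and put $Y=(\gamma_n^N)^{\otimes q}(H)=\EE[Z^qW\,|\,\Ga_n]$. The polynomial
$$
1-z^q\sum_{l=0}^{2k}\binom{q+l-1}{l}(1-z)^l
$$
is divisible by $(1-z)^{2k+1}$, because the sum is a truncation of the binomial
series of $z^{-q}$ at $z=1$. Since $Z$ is bounded uniformly in $N$, it follows that
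$$
\EE[W]=\sum_{l=0}^{2k}\binom{q+l-1}{l}\,\EE\big[(1-Z)^lY\big]
+O\big(\EE|1-Z|^{2k+1}\big).
$$
As $\gamma_n^{\otimes q}(H)=0$, theorem~\ref{th1} gives
$\EE[Y^2]=\QQ^N_{n,2q}(H\otimes H)=O(1/N)$. By the Cauchy-Schwarz inequality and
(\ref{two}) with $q=1$, both the error term and the term $l=2k$ are
$O(N^{-k-1/2})$. In the other terms we substitute
$$
1-Z=\sum_{t=0}^n\left(\frac{\gamma_t^N(1)}{\gamma_t(1)}
-\frac{\gamma_{t+1}^N(1)}{\gamma_{t+1}(1)}\right)
=\sum_{t=0}^n\gamma_t^N(\overline G_t).
$$
It remains to apply the multinomial formula and to compare the coefficients of
$N^{-k}$.
\end{proof}

\subsection{Some complements}

We close with three short computations, whose results also appear in~\cite{dpr}.

\begin{itemize}
\item {\em The first order term.} Suppose that $\gamma_{n+1}(1)=1$ and
$\eta_{n+1}^{\otimes q}(F)=0$, and put $H=Q_{n+1}^{\otimes q}F$. Write
$\Delta^{t,i,j}$ for the measure $\Delta^{{\bf a}(e)}$ with $e=\{(t,i,j)\}$. In
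(\ref{coefP}), the terms using none of the first $q$ indices vanish, and there
remains
$$
\partial^1\PP_{n+1,q}(F)=\sum_{t=0}^n\Big(\sum_{i<j\leq q}\Delta^{t,i,j}(H)
-q\sum_{i\leq q}\Delta^{t,i,q+1}(H\otimes G_n)\Big).
$$

\item {\em The Wick formula.} Let $F\in\Ba_b(E_n^q)$ be symmetric, with
$\int F(x^1,\ldots,x^q)\,\gamma_n(dx^q)=0$. Then $\Delta^{{\bf a}(e)}(F)=0$ unless
$e$ uses every index, and (\ref{arrows}) gives $\partial^k\QQ_{n,q}(F)=0$ for
$2k<q$. For $2k=q$, the contributing diagrams are the pairings of $[q]$ with a time
attached to each pair, and they satisfy $\nabla^e(F)=\Delta^{{\bf a}(e)}(F)$. Those
with $r_t$ pairs at each time $t$ all define the same forest ${\bf f}_{\bf r}$.
Counting them, we get
$$
\partial^{q/2}\QQ_{n,q}(F)=\sum_{\|{\bf r}\|=q/2}
\frac{q!}{2^{q/2}\,{\bf r}!}\,\Delta^{{\bf f}_{\bf r}}(F).
$$

\item {\em The numbers $\#({\bf f})$.} Join the roots of ${\bf f}$ to one extra
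vertex. The stabilizer of a labelling is then the automorphism group of the
resulting rooted tree. Let $m_{v,T}$ be the number of children of a vertex $v$ whose
subtree is isomorphic to $T$. An automorphism is built from the root upwards, by
matching the children of each vertex with children of its image that have the same
type. This classical count and the class formula give
$$
\#({\bf f})=\frac{(q!)^{n+2}}{\prod_{v,T}m_{v,T}!}.
$$
\end{itemize}

\begin{thebibliography}{99}

\bibitem{cdg}
F. C\'erou, P. Del Moral and A. Guyader.
A nonasymptotic theorem for unnormalized Feynman-Kac particle models.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 629--649.

\bibitem{chr}
F. C\'erou, P. H\'eas and M. Rousset.
Extended variance estimation in Sequential Monte Carlo.
arXiv:2612.13796 (2026).

\bibitem{cdj}
H. P. Chan, P. Del Moral and A. Jasra.
A sharp first order analysis of Feynman-Kac particle models.
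arXiv:1411.3800 (2014).

\bibitem{fk}
P. Del Moral.
{\em Feynman-Kac Formulae. Genealogical and Interacting Particle Systems with
Applications.} Springer, New York, 2004.

\bibitem{ddp}
P. Del Moral, A. Doucet and G. W. Peters.
Sharp propagation of chaos estimates for Feynman-Kac particle models.
{\em Theory Probab. Appl.} 51 (2007), 459--485.

\bibitem{dkp}
P. Del Moral, R. Kohn and F. Patras.
On particle Gibbs samplers.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1687--1733.
arXiv:1404.5733.

\bibitem{dpr}
P. Del Moral, F. Patras and S. Rubenthaler.
Coalescent tree based functional representations for some Feynman-Kac particle
models. arXiv:math/0607453 (2006). Theorem numbers refer to this version.
Published as: Tree based functional expansions for Feynman-Kac particle models,
{\em Ann. Appl. Probab.} 19 (2009), 778--825.

\bibitem{ustat}
P. Del Moral, F. Patras and S. Rubenthaler.
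Convergence of $U$-statistics for interacting particle systems.
arXiv:1002.0224 (2010).

\bibitem{dk}
P. Donnelly and T. G. Kurtz.
A countable representation of the Fleming-Viot measure-valued diffusion.
{\em Ann. Probab.} 24 (1996), 698--742.

\bibitem{ea}
S. F. Edwards and P. W. Anderson.
Theory of spin glasses.
{\em J. Phys. F} 5 (1975), 965--974.

\end{thebibliography}

\end{document}
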